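# Deterministic indexing of packed strings with one splitting rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bille, Gørtz and Skjoldjensen showed that a text of length $n$ over an alphabet of size $\sigma$ can be indexed in deterministic $O(n)$ time so that a pattern of length $m$, packed $\alpha$ characters to a word, is found in $O(m/\alpha+\log m+\log\log\sigma)$ time. We give a short proof. Split the suffixes into buckets bit by bit, and stop when a bucket at depth $d$ holds at most $d^3$ suffixes. The resulting trie is small enough to tabulate all its short paths, and its leaves are small enough for binary search. The only result we use without proof is the linear-time construction of a suffix array with longest-common-prefix queries.

## 1. Introduction

We work on a word RAM with word length $w=\Theta(\log n)$ and the usual arithmetic, Boolean and shift operations. Space is measured in words, and logarithms are binary. The text $S$ has length $n\ge2$ and alphabet $\{0,\dots,\sigma-1\}$, where $2\le\sigma\le n^{O(1)}$. Put $\alpha=w/\log\sigma$. For a pattern $P$ there are three queries:

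- $\mathsf{Count}(P)$ returns the number $\mathrm{occ}$ of occurrences of $P$ in $S$.
- $\mathsf{Locate}(P)$ lists these occurrences.
- $\mathsf{Predecessor}(P)$ returns the lexicographically largest suffix of $S$ that is smaller than $P$.

**Theorem** (Bille, Gørtz and Skjoldjensen [3]). *An index for $S$ can be built deterministically in $O(n)$ time and space such that, for any packed pattern of length $m$, $\mathsf{Count}$ and $\mathsf{Predecessor}$ take deterministic worst-case time*
$$O(m/\alpha+\log m+\log\log\sigma),$$
*and $\mathsf{Locate}$ takes $O(\mathrm{occ})$ additional time.*

### Previous work

With deterministic linear-time preprocessing, suffix arrays give query time $O(m+\log n)$ [10, 7], suffix trays give $O(m+\log\sigma)$ [4], and the tries of Fischer and Gawrychowski give $O(m+\log\log\sigma)$ [5]. The proof of the theorem in [3] extends the last of these with a decomposition into micro trees.

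Other packed indexes make different trade-offs. That of Navarro and Nekrich [12] needs randomization to be built in linear time (see [11, Table 1]). Those of Munro, Navarro and Nekrich [11] and of Kempa and Kociumaka [9] are smaller and faster to build on small alphabets, but their query bounds have a larger additive term ($\log^{\epsilon}n$ in [9]).

The shortest other route to the theorem that we know uses *metacharacters*, as in [9, 11]. One treats $\Theta(\alpha)$ characters as a single letter, applies [5, Theorem 1] to the resulting trie of suffixes, and tabulates the short patterns. This moves the work into [5], so the comparison below includes what that theorem uses.

### What is new

The bounds are those of [3]. Our contribution is the proof, which rests on one rule for growing a binary trie:

> A bit string $u$ gets the children $u0$ and $u1$ if and only if more than $|u|^3$ suffixes start with $u$.

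This trie has $O(n/\log^2 n)$ nodes without any path compression. An $\ell$-bit pattern either ends at a node, where its answer is stored, or reaches a leaf with fewer than $\ell^3$ candidates. Binary search among them takes $O(\log\ell)=O(\log m+\log\log\sigma)$ steps, which is the additive term of the theorem.

| | Proof in [3] | Metacharacters and [5] | This paper |
|---|---|---|---|
| Tree | suffix tree | compacted trie over metacharacters | plain binary trie |
| Decomposition | heavy and light nodes, three types of micro tree | light, branching heavy and non-branching heavy nodes | none |
| Predecessor structures | at nodes, and two per micro tree | at nodes | none |
| Short patterns | separate structure | separate structure | no separate case |
| Hashing | cites Ružić [13] | cites Ružić [13] | one table, proved here |
| Last step | suffix array search | suffix array search | suffix array search |

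Several ingredients are known.

- Finishing a trie search in a suffix array is the idea of the suffix tray [4].
- A frequency threshold that depends on length appears in Bals et al. [1]. They show that at most $n$ substrings occur more often than their length, and use this to turn reporting indexes into counting indexes.
- A dictionary of short trie paths is used in [11], on prefixes of bounded length of sampled suffixes. Binary search on prefix length goes back to Willard [15].
- Lemma 1 below is a packed form of the search of Manber and Myers [10] (compare [3]).
- Lemma 2 is the double displacement of Tarjan and Yao [14], in the form given by Hagerup, Miltersen and Pagh [6].

We prove both lemmas in full.

## 2. Preliminaries

**Bit strings.** Encode each character by $b=\lceil\log\sigma\rceil$ bits, most significant first, and identify each string with its encoding. This preserves the prefix relation and the lexicographic order, in which a proper prefix is smaller. We write $|u|$ for length *in bits* and $\varepsilon$ for the empty string. The pattern has $m\ge1$ characters and $\ell=mb$ bits. All time bounds include an additive $O(1)$.

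Operations on $O(\log n)$-bit integers take constant time, so we may assume $b\le w$. A packed string stores $a=\lfloor w/b\rfloor=\Theta(\alpha)$ characters per word, the first being most significant. Any $O(w)$ consecutive bits of the string can be read as an integer in constant time by shifts and masks. If $S$ is not packed, we pack it in $O(n)$ time.

**Suffixes.** Let $X_1<\dots<X_n$ be the $n$ nonempty suffixes of $S$, one for each *character* position, and let $\mathrm{SA}[i]$ be the starting position of $X_i$. Let $\operatorname{lcp}(i,j)$ be the number of leading characters that $X_i$ and $X_j$ share. We use one textbook result.

**Fact** [7, 8, 2]. *In deterministic $O(n)$ time and space one can compute $\mathrm{SA}$ and a structure that returns any $\operatorname{lcp}(i,j)$ in constant time.*

**Intervals.** Given a bit string $u$, say that $X_i$ is *below* $u$ if $X_i<u$, that it *matches* $u$ if it starts with $u$, and that it is *above* $u$ otherwise. These three classes are consecutive in the sorted order. Let $\operatorname{lo}(u)$ suffixes be below $u$, let $f(u)$ suffixes match $u$, and put $\operatorname{hi}(u)=\operatorname{lo}(u)+f(u)$. The matching suffixes have their indices in
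$$I(u)=(\operatorname{lo}(u),\operatorname{hi}(u)].$$
We always represent $I(u)$ by these two endpoints, even when it is empty.

If $u$ is a prefix of $v$, then
$$\text{a suffix below } u \text{ is below } v,\quad\text{and a suffix above } u \text{ is above } v. \tag{1}$$
The first part holds because $u\le v$. The second holds because a suffix above $u$ has the larger bit at its first mismatch with $u$.

It suffices to compute $I(P)$. Then $\mathsf{Count}$ returns $f(P)$, and $\mathsf{Locate}$ lists $\mathrm{SA}[i]$ for $i\in I(P)$. The predecessor is the suffix at position $\mathrm{SA}[\operatorname{lo}(P)]$, and there is none if $\operatorname{lo}(P)=0$.

The following two tools are proved in Section 4. Write $[M]=\{0,\dots,M-1\}$.

**Lemma 1 (binary search).** *Given $I(u)$ for a bit string $u$ that is a prefix of $P$, one can compute $I(P)$ in $O(m/\alpha+\log(2+f(u)))$ time.*

**Lemma 2 (sparse table).** *Let $M=O(n)$ be a power of two. Let $K\subseteq[M]\times[M]$ be a set of at most $M/2$ keys, each with a value of $O(1)$ words. A dictionary for $K$ with constant lookup time can be built deterministically in $O(M\log M)$ time and $O(M)$ space.*

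## 3. The index

Let $T$ be the binary trie with root $\varepsilon$ in which a node $u$ has both children $u0$ and $u1$ if
$$f(u)>|u|^3,$$
and is a leaf otherwise. Both children are created even if no suffix matches one of them. Put $k=\lceil\frac12\log n\rceil$.

**Lemma 3.** *$T$ has $O(n/\log^2 n)$ nodes. It can be built, with $I(u)$ stored at every node $u$, in $O(n/\log n)$ time from $S$ and $\mathrm{SA}$.*

*Proof.* There are at most $2^d$ nodes at depth $d$. Distinct strings of the same length are matched by disjoint sets of suffixes, so there are at most $n/d^3$ internal nodes at depth $d\ge1$. The number of internal nodes is therefore at most
$$\sum_{d\le k}2^d+\sum_{d>k}\frac{n}{d^3}\;\le\;4\sqrt n+\frac{n}{2k^2}\;=\;O\!\left(\frac{n}{\log^2n}\right).$$
The number of leaves is one more than the number of internal nodes.

Build $T$ from the root, starting with $I(\varepsilon)=(0,n]$. A node stores its parent, its last bit, its depth and its interval. The suffixes in $I(u)$ are sorted by their bit in position $|u|+1$: first the suffix equal to $u$, if there is one, then those with bit $0$, then those with bit $1$. Two binary searches on this bit find the boundaries $p\le q$ between the three groups. Then $I(u0)=(p,q]$ and $I(u1)=(q,\operatorname{hi}(u)]$. This costs $O(\log n)$ time per node. ∎

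**Lemma 4.** *After $O(n)$ further preprocessing time, using $O(n/\log n)$ space, the longest prefix of $P$ that is a node of $T$ can be found in $O(\ell/k+\log\ell)$ time.*

*Proof.* Let $T$ have $N$ nodes, numbered $0,\dots,N-1$. For every pair of nodes $u$ and $uz$ with $1\le|z|\le k$, create the entry
$$(\text{number of }u,\ \text{integer with binary expansion }1z)\ \longmapsto\ \text{number of }uz.$$
The leading $1$ records the length of $z$. There are at most $kN$ entries. We list them in $O(kN)$ time by following up to $k$ parent pointers from each node.

Let $M$ be the least power of two with $M\ge\max(2kN,\,2^{k+1})$. Then the keys lie in $[M]\times[M]$, there are at most $M/2$ of them, and $M=O(n/\log n)$ by Lemma 3. Lemma 2 stores the entries in $O(n)$ time and $O(n/\log n)$ space.

Now run the following loop. Each iteration makes at most one lookup and takes constant time.

```
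u ← root;  s ← min(k, ℓ)
while s ≥ 1:
    if |u| + s ≤ ℓ and uz is a node, where z is the s bits of P after u:
        u ← uz
    else:
        s ← ⌊s/2⌋
```

Let $u^*$ be the longest prefix of $P$ in $T$, and let $\Delta=|u^*|-|u|$. Since $T$ is closed under prefixes, the test succeeds exactly when $s\le\Delta$. The loop ends with a failure at $s=1$, and then $u=u^*$.

The initial step size succeeds at most $\ell/k+1$ times. After a failure at size $s$ we have $\Delta\le s-1\le2\lfloor s/2\rfloor$, so the next size succeeds at most twice. There are at most $1+\log\ell$ sizes, and each fails once. ∎

**Proof of the Theorem.** Build the structures of the Fact and of Lemmas 3 and 4. This takes deterministic $O(n)$ time and space.

Given $P$, find its longest prefix $u$ in $T$ by Lemma 4. If $u=P$, then $I(P)$ is stored at $u$. Otherwise $u$ is a leaf, because every internal node has both children. Hence $f(u)\le|u|^3<\ell^3$, and Lemma 1 computes $I(P)$ in $O(m/\alpha+\log\ell)$ time.

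Since $\ell=m\lceil\log\sigma\rceil$ and $k=\Theta(w)$, the total time is
$$O(\ell/k+m/\alpha+\log\ell)=O(m/\alpha+\log m+\log\log\sigma).$$
All three queries are answered from $I(P)$ as described in Section 2. ∎

## 4. Proofs of the two tools

### Proof of Lemma 1

By (1), two binary searches within $I(u)$ find $\operatorname{lo}(P)$ and $\operatorname{hi}(P)$. They make $O(\log(2+f(u)))$ probes. Each probe asks whether some $X_i$ is below $P$, matches $P$, or is above $P$.

Across the probes, maintain an index $j$ and a number $h$ such that $X_j$ starts with $P_h$, the first $h$ characters of $P$. Initially $j=1$ and $h=0$. A probe of $X_i$ has two cases.

*Case $\operatorname{lcp}(i,j)<h$.* Here $X_j$ matches $P_h$ and $X_i$ does not. So $X_i$ is below $P_h$ if $i<j$, and above $P_h$ if $i>j$. By (1), the same holds with $P$ in place of $P_h$.

*Case $\operatorname{lcp}(i,j)\ge h$.* Here $X_i$ also starts with $P_h$, and we set $j\leftarrow i$. While $P$ and $X_i$ both have $a$ further characters after position $h$ and these agree, add $a$ to $h$. When this stops, take the next $a$ characters of each string, or as many as remain in the shorter string, and compare the two blocks as integers. If they differ, their order answers the probe. If they are equal, one of the strings has ended. Then $X_i$ matches $P$ if $P$ has ended, and is below $P$ otherwise.

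The number $h$ never decreases and never exceeds $m$, so it is increased at most $m/a=O(m/\alpha)$ times over all probes. All other work takes constant time per probe. ∎

### Proof of Lemma 2

Let $M=2^r$. View the elements of $[M]$ as $r$-bit strings, and write $\oplus$ for exclusive or. *Row* $x$ consists of the keys with first coordinate $x$. A *round* chooses a displacement $D[x]\in[M]$ for each row and puts the key $(x,y)$ in *slot* $y\oplus D[x]$. A *collision* is an unordered pair of keys in the same slot. Keys of the same row never collide. Empty rows get displacement $0$.

*One round.* Process the nonempty rows in order of their sizes $s_1\ge s_2\ge\cdots$, and put $t_i=s_1+\dots+s_{i-1}$. We choose the displacements so that
$$\text{the $i$th row creates at most } s_it_i/M \text{ collisions with earlier rows.} \tag{2}$$

For every bit string $p$ with $|p|\le r$, keep the number $c(p)$ of keys already placed whose slot starts with $p$. These counters fit in an array of size $2M$, indexed by $1p$. Let $x$ be the $i$th row. For a bit string $e$ with $|e|\le r$, define
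$$\Phi(e)=\sum_{(x,y)\text{ in row }x}c\bigl((\text{first }|e|\text{ bits of }y)\oplus e\bigr).$$
Then $\Phi(\varepsilon)=s_it_i$. For $|e|<r$ we have $\Phi(e0)+\Phi(e1)=\Phi(e)$, because $c(p0)+c(p1)=c(p)$.

Starting from $e=\varepsilon$, append $r$ times the bit that gives the smaller value of $\Phi$, and set $D[x]=e$. Now $\Phi(e)\le s_it_i/2^r$, and $\Phi(e)$ is exactly the number of new collisions. This proves (2).

Choosing $D[x]$ and then updating the counters takes $O(s_ir)$ time. So a round, including grouping and sorting the rows, takes $O(M\log M)$ time and $O(M)$ space.

*Two rounds suffice.* Run one round on $K$ to obtain $D_1$. By (2), its number $C$ of collisions satisfies
$$C\le\frac1M\sum_i s_it_i\le\frac{|K|^2}{2M}\le\frac M8 .$$
Replace each key $(x,y)$ by $(y\oplus D_1[x],\,x)$. This map is injective. The new rows are the slots of the first round, so their sizes $s'_1\ge s'_2\ge\cdots$ satisfy
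$$\sum_i (s'_i)^2=|K|+2C<M.$$
Run a second round on the new keys to obtain $D_2$. For every $i$,
$$s'_i\,(s'_1+\dots+s'_{i-1})\le\sum_{j<i}(s'_j)^2<M.$$
By (2), each row creates fewer than one collision, and hence none. Therefore
$$(x,y)\ \longmapsto\ x\oplus D_2\bigl[\,y\oplus D_1[x]\,\bigr]$$
is injective on $K$. Store each original key, with its value, at this position of an initially empty array of size $M$. A lookup computes the position and compares the key stored there, if any, with the query. ∎
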